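\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Minimal sets of event samples for anomalous Wtb interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest number of simulated samples that reproduces tree-level single top quark production and decay for arbitrary anomalous Wtb couplings is determined. In the narrow width approximation with a massless $b$ quark, the $s$- and $t$-channels need exactly 17 samples for real couplings and 30 for complex ones. With a massive $b$ quark they need 29 and 59. These numbers are smaller than the monomial counts on which morphing methods rely, which are 19, 34, 35 and 100. The reduction is caused by exact relations among the kinematic functions. For the $tW$-channel with a massless $b$ quark the minimal numbers are 19 and 34. The previously proposed set of twelve samples is therefore incomplete. At finite top quark width no finite set is exact. A set with an exponentially small relative error in every bin is constructed, and its size is shown to be asymptotically minimal.
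\end{abstract}

\section{Introduction}

Particles too heavy to be produced at the LHC can still change the interactions of the known ones. Such changes are described by effective couplings, and a search for them requires a prediction for every point of a multidimensional coupling space. Detector simulation is expensive, so these predictions are assembled from a limited number of event samples. The task is hardest for an unstable particle whose production, decay and total width all depend on the same couplings. The standard example is the Wtb vertex~\cite{Kane} in $s$-channel, $t$-channel and associated $tW$ single top quark production.

Boos, Bunichev, Dudko and Perfilov~\cite{BBDP} assigned a subsidiary vector field to each anomalous structure and generated one sample for each product of couplings. They found sets of three, three and five samples for the two-coupling scenarios, and their approach was used by CMS~\cite{CMS}. For four real couplings and a massless $b$ quark they stated that the minimal number is twelve. Their rule for combining samples holds in the narrow width approximation (NWA).

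The general technique now in use is morphing~\cite{YR4,Brehmer,Morph}. It takes as many samples as there are coupling monomials in the squared matrix element, and treats the width as an overall factor. Event-by-event reweighting~\cite{Gainer,WG} determines the same polynomial for each event. A recent Wtb analysis using both techniques is Ref.~\cite{ATLAS}. Approximate reductions of the number of shapes have been obtained numerically for particular observables in other processes~\cite{Assi}. To our knowledge, the exact minimal number for the Wtb vertex has not been found, either in the NWA or beyond it.

In this paper the minimal numbers are computed, with matching constructions and lower bounds. Two known ingredients are used. The first is the helicity structure of the top quark decay, together with the cancellation between vector and tensor couplings that follows from the Gordon identity~\cite{JAAS,ABEM}. The second is Zolotarev's rational approximation, whose optimality for the kernel $1/(x-y)$ was proved by Moussa~\cite{Moussa}. The new results are the exact relations and sample counts for production followed by decay, and the optimal sample set at finite width. All derivations are analytic.

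\section{Method of counting the event samples}
\label{sec:method}

Let $f$ denote the couplings, $m$ and $P$ the top quark mass and momentum, and $\Phi$ a point of the partonic phase space. We consider the tree-level diagrams with a resonant top quark, summed over external helicities. Light fermions are massless. Each $W$ boson has a propagator of fixed width and is not forced on shell. Then
\begin{equation}
\frac{d\sigma(f)}{d\Phi}=\mathcal N(\Phi)\,\frac{R(\Phi;f)}{z+G},\qquad
z=(P^2-m^2)^2,\qquad G=m^2\Gamma(f)^2 .
\label{xs}
\end{equation}
The positive factor $\mathcal N$ contains the parton densities and the $W$ denominators and does not depend on $f$. The polynomial $R$ has degree two in $f$ and degree two in $\bar f$. The tree-level width $\Gamma(f)$ is a positive definite Hermitian form. In the NWA one sets $P^2=m^2$ and replaces $z+G$ by a constant times $\Gamma(f)$.

A \emph{set of $N$ samples} is a representation
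\begin{equation}
d\sigma(f)=\sum_{j=1}^N\lambda_j(f)\,d\sigma_j ,
\label{set}
\end{equation}
in which the $d\sigma_j$ are independent of $f$ and the weights $\lambda_j$ are independent of $\Phi$. Both may have either sign. This covers the subsidiary field method and morphing.

Let $\mathcal S$ be the real linear span of the polynomials $R(\Phi;\cdot)$ for all $\Phi$ with $P^2=m^2$. In the NWA the minimal $N$ equals $\dim\mathcal S$. Indeed, Eq.~(\ref{set}) places $\mathcal S$ inside the span of the $N$ functions $\Gamma\lambda_j$. Conversely, any open set of couplings contains $\dim\mathcal S$ benchmark points $f^{(j)}$ whose values determine an element of $\mathcal S$. Take the polynomials $w_j\in\mathcal S$ with $w_j(f^{(i)})=\delta_{ij}$. Then
\begin{equation}
R(\Phi;f)=\sum_j w_j(f)R(\Phi;f^{(j)}),\qquad
\lambda_j=w_j(f)\,\frac{\Gamma(f^{(j)})}{\Gamma(f)} .
\label{dual}
\end{equation}
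The minimum is thus attained by ordinary physical samples. It does not decrease if the couplings are restricted to a small open region.

To compute $\mathcal S$, write the decay and production spin matrices in the top quark rest frame as $\rho=\rho^0+\vec\sigma\cdot\vec\rho$. Their entries are Hermitian forms in $f$. Let $V_0$ be the span of the forms $\rho^0$ over all kinematic configurations, and $V_1$ the span of the components of $\vec\rho$. Rotating the decay products by $O\in SO(3)$ gives
\begin{equation}
R\propto\Tr(\rho_d\rho_p)=2\bigl(\rho_d^0\rho_p^0+\vec\rho_p\cdot O\vec\rho_d\bigr).
\end{equation}
The functions $1$ and $O_{ij}$ are linearly independent on $SO(3)$, and the two configurations vary independently. Hence
\begin{equation}
\mathcal S=V_0^dV_0^p+V_1^dV_1^p ,
\label{span}
\end{equation}
where a product of spaces means the span of all products. No term $V_0V_1$ appears. This is why $\mathcal S$ can be smaller than the space of all monomials.

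\section{Minimal sets for the single top quark processes}

The vertex for $t\to bW(Q)$, contracted with a conserved fermion current $J$, is
\begin{equation}
\mathcal V=\slashed J(f_{LV}P_L+f_{RV}P_R)-\frac{\slashed J\slashed Q}{M}(f_{LT}P_L+f_{RT}P_R),
\label{vertex}
\end{equation}
where $M$ is the $W$ mass. The sign of the tensor term matches the cross sections in the appendix of Ref.~\cite{BBDP}. The opposite convention changes none of the counts.

\medskip\noindent\textbf{Result 1.} \emph{In the NWA the minimal numbers of samples are as follows.}
\begin{center}
\begin{tabular}{llcccc}
\hline
 & & \multicolumn{2}{c}{real couplings} & \multicolumn{2}{c}{complex couplings}\\
channel & $b$ quark & minimum & monomials & minimum & monomials\\
\hline
$s$, $t$ & massless & \textbf{17} & 19 & \textbf{30} & 34\\
$s$, $t$ & massive & \textbf{29} & 35 & \textbf{59} & 100\\
$tW$ & massless & \textbf{19} & 19 & \textbf{34} & 34\\
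\hline
\end{tabular}
\end{center}
The monomial columns count the products allowed by power counting and, for $m_b=0$, by chirality. ``Massive'' means $m_b>0$ at both vertices. The result is derived in Secs.~\ref{sec:spin}--\ref{sec:tw}, and the finite width is treated in Sec.~\ref{sec:width}.

\subsection{Spin matrices of the decay and the production}
\label{sec:spin}

Introduce the couplings
\begin{equation}
u=\frac mM f_{RT},\quad v=\frac mM f_{LT},\quad
a=f_{LV}-u-\frac{m_b}m v,\quad c=f_{RV}-v-\frac{m_b}m u ,
\end{equation}
and also
\[
x=\tfrac12(a+c),\quad y=\tfrac12(a-c),\quad p=-x-u-v,\quad q=-y-u+v .
\]
Between on-shell spinors the Dirac equation turns Eq.~(\ref{vertex}) into
\begin{equation}
\mathcal V=\slashed J(x-y\gamma_5)-\frac{P\cdot J}{m}\bigl[(x+p)+(y+q)\gamma_5\bigr].
\end{equation}

Let the $W$ boson move along the third axis, and let the $b$ quark have energy $E$. Put $e_\pm=\sqrt{E\pm m_b}$, $k=e_+e_-$ and $E_W=m-E$. In the Dirac representation $u_t\propto(\chi,0)$ and $u_b=(e_+\chi',-e_-\sigma_3\chi')$. Between $\chi'^\dagger$ and $\chi$ the bilinears are
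\[
1,\ \gamma^0\to e_+,\qquad \gamma_5,\ -\gamma^0\gamma_5\to e_-\sigma_3,\qquad
\gamma^i\to-e_-\sigma_3\sigma_i,\qquad \gamma^i\gamma_5\to e_+\sigma_i .
\]
For the $b$ quark spin $\sigma_3=\pm1$, the transverse polarizations and the longitudinal vector $(k,0,0,E_W)$ give the amplitudes
\begin{equation}
T_\pm=e_-x\pm e_+y,\qquad L_\pm=E_WT_\pm-kS_\pm,\qquad S_\pm=e_+p\pm e_-q .
\end{equation}
With $\theta,\phi$ the lepton angles in the $W$ rest frame, the decay matrix has the standard helicity form~\cite{ABEM}
\begin{align}
\rho_{11}&\propto |L_+|^2\sin^2\theta/Q^2+|T_-|^2(1+\cos\theta)^2,\nonumber\\
\rho_{22}&\propto |L_-|^2\sin^2\theta/Q^2+|T_+|^2(1-\cos\theta)^2,\\
\rho_{12}&\propto e^{-i\phi}\sin\theta\,\bigl[\bar L_+T_+(1-\cos\theta)+\bar T_-L_-(1+\cos\theta)\bigr]/\sqrt{Q^2}.\nonumber
\end{align}
Constant phases of the two terms in $\rho_{12}$ are omitted, as they do not affect the spans.

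Varying the angles shows that $V_0$ is spanned by $|T_\pm|^2$ and $|L_+|^2+|L_-|^2$. Likewise $V_1$ is spanned by $|T_\pm|^2$, $T_\pm\bar S_\pm$ and $|S_+|^2-|S_-|^2$. Here and below a complex entry stands for its real and imaginary parts. Put $X=\re(x\bar p+y\bar q)$ and $Y=\re p\bar q$. Then
\begin{align*}
|T_\pm|^2&=(E-m_b)|x|^2+(E+m_b)|y|^2\pm2k\re x\bar y,\\
T_\pm\bar S_\pm&=k(x\bar p+y\bar q)\pm\bigl[(E-m_b)x\bar q+(E+m_b)y\bar p\bigr],\\
|S_+|^2-|S_-|^2&=4kY,\\
|L_+|^2+|L_-|^2&\equiv2k^2\bigl[E(|p|^2+|q|^2+2X)+m_b(|p|^2-|q|^2)-2mX\bigr],
\end{align*}
where the last line holds modulo $|T_\pm|^2$. The energy $E$ varies with $Q^2$. For $m_b>0$ this gives
\begin{equation}
V_1=A+\langle x\bar q,\ y\bar p,\ x\bar p+y\bar q,\ Y\rangle,\qquad V_0=A+\langle U_1,U_2\rangle ,
\label{massive}
\end{equation}
with
\[
A=\langle|x|^2,|y|^2,\re x\bar y\rangle,\quad U_1=|p|^2-\alpha X,\quad U_2=|q|^2+\beta X,\quad
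\alpha,\beta=\frac m{m_b}\mp1 .
\]
For $m_b=0$ one has $T_+\propto a$, $T_-\propto c$, $S_+\propto a+2u$ and $S_-\propto c+2v$, so that
\begin{equation}
\begin{split}
V_1&=\langle|a|^2,\ |c|^2,\ a\bar u,\ c\bar v,\ |u|^2-|v|^2\rangle,\\
V_0&=\langle|a|^2,\ |c|^2,\ \re(a\bar u+c\bar v),\ |u|^2+|v|^2\rangle .
\end{split}
\label{massless}
\end{equation}

The $s$- and $t$-channel production matrices have the same two spaces. To see this, note that $\rho$ is polynomial in the momenta and covariant under rotations. Therefore
\[
\rho=r_0+\vec\sigma\cdot(r_1\vec\ell+r_2\vec\nu+r_3\,\vec\ell\times\vec\nu),
\]
where $\ell,\nu$ are the light fermion momenta and the $r_i$ are polynomials in $E_\ell,E_\nu$. The space $V_0$ is spanned by the coefficients of $r_0$, and $V_1$ by those of $r_1,r_2,r_3$. Up to an overall sign, crossing only moves the signed energies $(E_\ell,E_\nu)$ to another open region. The spans are therefore unchanged. They are also invariant under $f\to\bar f$, so the same sets serve for the top antiquark.

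Two published formulas provide checks of Eq.~(\ref{massless}). Let $\sigma[\,\cdot\,]$ denote a coefficient in the unpolarized production cross section. Since that cross section lies in $V_0$,
\[
\sigma[f_{LV}^2]-\sigma[f_{RV}^2]
=-\frac M{2m}\bigl(\sigma[f_{LV}f_{RT}]-\sigma[f_{RV}f_{LT}]\bigr)
=\frac{M^2}{m^2}\bigl(\sigma[f_{RT}^2]-\sigma[f_{LT}^2]\bigr).
\]
The $t$-channel formula of Ref.~\cite{BBDP} satisfies both identities. Next, all forms in $V_1$ vanish at the point
\begin{equation}
f_*:\quad a=c=0,\quad u=v=1 .
\end{equation}
The spin-dependent terms in Eq.~(7) of Ref.~\cite{BB}, which uses the opposite tensor sign, do cancel there.

\subsection{$s$- and $t$-channels with a massless $b$ quark}
\label{sec:massless}

Chirality allows the eight forms
\[
H=\langle|a|^2,\ |u|^2,\ a\bar u,\ |c|^2,\ |v|^2,\ c\bar v\rangle .
\]
Their products span a space $HH$ with 9 monomials in $(a,u)$, 9 in $(c,v)$ and 16 mixed ones, 34 in all. The 36 formal products therefore obey exactly two relations,
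\begin{equation}
(\re a\bar u)^2+(\im a\bar u)^2=|a|^2\cdot|u|^2,\qquad
(\re c\bar v)^2+(\im c\bar v)^2=|c|^2\cdot|v|^2 .
\label{rel}
\end{equation}

Put $\Sigma=|u|^2+|v|^2$. Then $H=V_1\oplus\langle\Sigma\rangle$ and $V_0=(V_0\cap V_1)\oplus\langle\Sigma\rangle$. Equation~(\ref{span}) becomes $\mathcal S=V_1V_1+\Sigma V_0$, which is generated by $28+4$ formally independent products. Both relations~(\ref{rel}) involve only these products, because $|a|^2$ and $|c|^2$ lie in $V_0\cap V_1$. Hence $\dim\mathcal S=32-2=30$.

For real couplings $\dim V_1=5$ and $\dim V_0=4$. The same argument gives $\dim\mathcal S=15+4-2=17$, while $\dim HH=21-2=19$.

In the real case the two conditions that define $\mathcal S$ inside $HH$ are simple. Let $R[\,\cdot\,]$ be the coefficient of a monomial in $a,u,c,v$. At every phase space point,
\begin{equation}
R[u^4]=R[v^4],\qquad R[au^3]+R[auv^2]=R[cv^3]+R[cvu^2].
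\label{hidden}
\end{equation}
Each generator of $V_1V_1+\Sigma V_0$ visibly satisfies both conditions.

If one anomalous coupling is set to zero, $V_1$ and $H$ have the same restriction, and the monomial count is minimal. The sets of three, three and five samples of Ref.~\cite{BBDP} are therefore minimal. Each three-coupling scenario needs nine. The twelve samples proposed for four couplings omit seven mixed products, for example $f_{LV}^2f_{RV}f_{LT}$, and no other choice of twelve samples can be exact.

\subsection{$s$- and $t$-channels with a massive $b$ quark}

By Eq.~(\ref{massive}), and because $X\in V_1$,
\begin{equation}
\mathcal S=\mathcal S'+\langle U_1^2,\ U_1U_2,\ U_2^2\rangle,\qquad
\mathcal S'=V_1V_1+A|p|^2+A|q|^2 .
\end{equation}

Consider real couplings first, and grade $\mathcal S'$ by the degree in $(p,q)$. Put $B=\langle xq,yp,X\rangle$.
\begin{itemize}
\item Degree 0: $AA$ contains all 5 monomials.
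\item Degree 1: $AB$ contains all 8 monomials.
\item Degree 2: $AY$, $Ap^2$ and $Aq^2$ contain all 9 monomials.
\item Degree 3: $BY$ has dimension 3, and all its terms contain $pq$.
\item Degree 4: there is only $Y^2=p^2q^2$.
\end{itemize}
Thus $\dim\mathcal S'=26$. The products $U_1^2$ and $U_2^2$ contain $p^4$ and $q^4$. The difference $U_1U_2-Y^2$ has no part of degree 4 and contains $\beta xp^3$. All three products are therefore independent modulo $\mathcal S'$, and $\dim\mathcal S=29$.

For complex couplings, allow complex coefficients and grade by the separate degrees in $(p,q)$ and $(\bar p,\bar q)$. Let $B$ be the complex span of $b_1=x\bar q$, $b_2=y\bar p$ and $\zeta=x\bar p+y\bar q$. Then $V_1=A\oplus B\oplus\bar B\oplus\langle Y\rangle$.

Comparing monomials shows that $AA$, $BB$ and $\bar B\bar B$ have dimension 6 each. The spaces $BY$ and $\bar BY$ have dimension 3 each, and $Y^2$ adds 1.

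The spaces $AB$ and $A\bar B$ have dimension 9 each. Indeed, a relation $a_1b_1+a_2b_2+a_3\zeta=0$ with $a_i\in A$ implies $a_1x=-a_3y$ and $a_2y=-a_3x$. Then $xy$ divides $a_3$, which is linear in $(x,y)$, so all $a_i$ vanish.

The remaining grade is $(1,1)$. With $\eta=x\bar p-y\bar q$, the products of $b_1,b_2,\zeta,\eta$ with their conjugates form a basis of this grade. Nine of them span $B\bar B$. Modulo $B\bar B$, and with $s=\re x\bar y$, the other generators are
\begin{gather*}
|x|^2Y\equiv-s|q|^2\equiv\tfrac12\re\eta\bar b_1,\qquad
s|p|^2\equiv-|y|^2Y\equiv\tfrac12\re\eta\bar b_2,\qquad
sY\equiv-\tfrac18|\eta|^2,\\
|xp|^2\equiv\tfrac14|\eta|^2+\tfrac12\re\eta\bar\zeta,\qquad
|yq|^2\equiv\tfrac14|\eta|^2-\tfrac12\re\eta\bar\zeta,\qquad
|xq|^2\equiv|yp|^2\equiv0 .
\end{gather*}
They add four dimensions, giving 13 in this grade. Altogether $\dim\mathcal S'=18+6+1+18+13=56$.

The leading parts $|p|^4$, $|pq|^2$, $|q|^4$ of the three products $U_iU_j$ are independent modulo $Y^2$. Hence $\dim\mathcal S=59$.

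\subsection{Associated $tW$ production}
\label{sec:tw}

Let $m_b=0$. Chirality gives $V_0^p,V_1^p\subset H$. The production matrix is a rational function of four massless momenta whose signed sum is $P$.

The complexified configurations form an irreducible variety. In spinor variables they solve $\lambda\tilde\lambda=P$ with a $2\times4$ and a $4\times2$ matrix, and $GL(4,\mathbb C)$ acts transitively on the solutions because $\det P\ne0$. A linear relation valid in one physical region is therefore valid in all of them. So the spans may be computed from the crossed process $t\to b\,g\,\ell\nu$.

In the soft gluon limit its spin matrix becomes the three-body matrix times a scalar factor independent of $f$. This shows that $V_0^p\supset V_0$ and $V_1^p\supset V_1$. The space $V_1$ is the hyperplane of forms in $H$ that vanish at $f_*$. It remains to show that $\vec\rho$ does not vanish identically at $f_*$.

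At $f_*$, for incoming and outgoing quark momenta $P'$ and $k'$, the vertex obeys
\[
m\mathcal V=2k'\cdot J-\slashed J(\slashed P'-m)-\slashed k'\slashed J .
\]
For a real gluon polarization vector $\epsilon$, the two diagrams then add up to
\begin{equation}
\mathcal M\propto\bar u_b\bigl(F_0+\tfrac12F_1\slashed\epsilon\slashed k_g\bigr)u_t ,
\end{equation}
where
\[
F_0=(P\cdot J)\frac{k_b\cdot\epsilon}{k_b\cdot k_g}-(k_b\cdot J)\frac{P\cdot\epsilon}{P\cdot k_g}-\epsilon\cdot J,\qquad
F_1=\Pi\cdot J,\qquad \Pi=\frac{P}{k_b\cdot k_g}-\frac{k_b}{P\cdot k_g}.
\]
The part of $\sum|\mathcal M|^2$ linear in the top quark spin vector $s_t$ comes only from the cross term. It is proportional to $\im(F_1\bar F_0)\det(s_t,k_b,\epsilon,k_g)$.

Take a generic coplanar event in the top quark rest frame, with $s_t$ in the event plane. For $\epsilon$ in the plane the determinant vanishes. For $\epsilon$ normal to the plane it is nonzero for a suitable $s_t$, and $F_0=-\epsilon\cdot J$. The antisymmetric part of the lepton tensor then gives $\im(F_1\bar F_0)\propto\det(\Pi,\epsilon,\ell,Q)$.

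The vectors $\Pi$ and $Q=P-k_b-k_g$ are independent. At fixed $Q$ the lepton momentum $\ell$ is not confined to their span. So this determinant does not vanish identically.

Thus $V_1^p=H$, and $\mathcal S\supset V_1H+\langle\Sigma^2\rangle=HH$. The minimal numbers are 34 and, by restriction to real couplings, 19. This completes the proof of Result~1.

\subsection{Finite width of the top quark}
\label{sec:width}

Beyond the NWA, the factor $\Gamma(f^{(j)})/\Gamma(f)$ in Eq.~(\ref{dual}) gives the wrong line shape. Each term is then too large by a factor $\Gamma(f)/\Gamma(f^{(j)})$ at the peak and by the inverse factor in the tails.

Let $m_b=0$, and put $D=19$ for real couplings and $D=34$ for complex ones. Fix a window $|P^2-m^2|\le\Delta<m^2$. Let $f$ range over the part of an open cone of couplings where $0<\Gamma_-\le\Gamma(f)\le\Gamma_+$, with $\Gamma_-<\Gamma_+$. Put $G_\pm=m^2\Gamma_\pm^2$. Define $N(\varepsilon)$ as the least $N$ for which Eq.~(\ref{set}) holds with relative error at most $\varepsilon$ for all $\Phi$ and $f$.

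For an interval $z_-\le z\le z_+$ define
\begin{equation}
\xi=\exp\Bigl(-\pi\frac{K(\kappa')}{K(\kappa)}\Bigr),\qquad
\kappa'^2=1-\kappa^2=\frac{(z_-+G_-)(z_++G_+)}{(z_-+G_+)(z_++G_-)},
\label{xi}
\end{equation}
where $K$ is the complete elliptic integral of the first kind. For the window above, $z_-=0$ and $z_+=\Delta^2$.

\medskip\noindent\textbf{Result 2.} \emph{For every $n\geq1$ there are $Dn$ physical samples that reproduce Eq.~(\ref{xs}) with relative error at most $4\xi^n$. In the $s$- and $t$-channels this rate is optimal:}
\begin{equation}
\lim_{\varepsilon\to0}\frac{N(\varepsilon)}{\ln(1/\varepsilon)}=\frac D{\ln(1/\xi)} .
\label{limit}
\end{equation}
\emph{In particular, no finite set is exact in these channels.}
\medskip

We use the solution of Zolotarev's third problem (Lemma~2.1 and Sec.~3.1 of Ref.~\cite{Moussa}, and Corollary~3.2 of Ref.~\cite{BT}). It provides distinct points $z_l\in[z_-,z_+]$ and $G_l\in[G_-,G_+]$, $l=1,\dots,n$, such that $r(z)=\prod_l(z-z_l)/(z+G_l)$ satisfies
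\begin{equation}
\Bigl|\frac{r(z)}{r(-G)}\Bigr|\le Z_n,\qquad \tfrac14\xi^n\le Z_n\le4\xi^n
\label{zol}
\end{equation}
on these intervals. Moreover, the intervals contain points $z'_0<\dots<z'_n$ and $G'_0<\dots<G'_n$ with $r(z'_i)/r(-G'_k)=(-1)^{i+k}Z_n$. The constant $\xi$ is $\rho^{-2}$ in the notation of these references, after a M\"obius map and a Landen transformation.

Expansion in partial fractions in $z$ gives
\begin{equation}
\frac{1-r(z)/r(-G)}{z+G}=\sum_{l=1}^n\frac{\Omega_l(G)}{z+G_l},\qquad
\Omega_l(G)=\prod_{i=1}^n\frac{G_l+z_i}{G+z_i}\prod_{i\ne l}\frac{G-G_i}{G_l-G_i}.
\label{pf}
\end{equation}
By chirality, $R$ belongs to $HH$ off shell as well. Choose $D$ benchmarks $f^{(j)}$ for $HH$ in the cone, scaled to a common width $\Gamma_0$, and let $w_j$ be their dual polynomials. Generate samples at
\[
f^{(j,l)}=\sqrt{\Gamma_l/\Gamma_0}\,f^{(j)},\qquad m\Gamma_l=\sqrt{G_l}.
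\]
Each of them has the physical width $\Gamma_l$, and its $R$ is multiplied by $(\Gamma_l/\Gamma_0)^2$. Equations~(\ref{xs}) and (\ref{pf}) then give the identity
\begin{equation}
\sum_{j=1}^D\sum_{l=1}^n w_j(f)\,\Omega_l(G)\,\frac{\Gamma_0^2}{\Gamma_l^2}\,d\sigma(f^{(j,l)})
=\Bigl(1-\frac{r(z)}{r(-G)}\Bigr)d\sigma(f).
\label{final}
\end{equation}
Together with Eq.~(\ref{zol}), this proves the first part of Result~2 and the upper bound in Eq.~(\ref{limit}). The lower bound is proved in the Appendices. They also show why $D$ is 19 or 34 even in the $s$- and $t$-channels: the NWA relations do not survive off shell.

\subsection{Use of the sets in an analysis}

For real couplings and $m_b=0$, an explicit minimal set consists of the following points:
\begin{itemize}
\item the 15 points at which $(a,u)$ and $(c,v)$ are each one of $(0,0)$, $(1,0)$, $(1,1)$, $(1,-1)$, not both zero;
\item the two points $(a,u,c,v)=(0,1,0,0)$ and $(1,2,0,0)$.
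\end{itemize}
To verify this, let $R\in\mathcal S$ vanish at all 17 points. Its quartic part in $(a,u)$ has five distinct zeros and so vanishes. Its part in $(c,v)$ vanishes at three points, so the mixed part vanishes on a $3\times3$ grid and is zero. Equation~(\ref{hidden}) now gives $R[v^4]=R[cv^3]=0$. The remainder is $c^2$ times a quadratic form with three distinct zeros, so $R=0$. Adding $(0,0,0,1)$ and $(0,0,1,2)$ gives a set of 19 points for the $tW$-channel and for Eq.~(\ref{final}).

The subsidiary field method also reaches the minimum. One assigns a field to each of $a,u,c,v$ and uses Eq.~(\ref{hidden}) to omit the samples for $v^4$ and $cv^3$. In event-by-event reweighting, the numbers of Result~1 are the minimal numbers of stored weights per event from which all others follow by a fixed linear formula.

The relative error in Eq.~(\ref{final}) is bounded pointwise. The same bound therefore holds in every bin after any shower, detector response and selection that are positive and independent of $f$. Nodes valid for every mass window are obtained in the limit $z_+\to\infty$:
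\[
\Gamma_l=\Gamma_+\operatorname{dn}(t_l,\kappa),\quad z_l=G_+\operatorname{cs}^2(t_l,\kappa),\quad
t_l=\frac{2l-1}{2n}K(\kappa),\quad\kappa'=\frac{\Gamma_-}{\Gamma_+}.
\]
If the width varies by a factor of two, then $\xi\approx0.0858$. Two, three and four widths give errors below $3\%$, $0.26\%$ and $0.022\%$. These bounds concern the exact distributions, and Monte Carlo fluctuations come in addition.

\section{Conclusion}

The minimal numbers of event samples for the general Wtb vertex have been determined. In the $s$- and $t$-channels they are 17 and 30 for a massless $b$ quark, and 29 and 59 for a massive one. All four are below the monomial counts. In the $tW$-channel with a massless $b$ quark the monomial counts 19 and 34 are minimal. At finite width, Eq.~(\ref{final}) replaces the narrow width rescaling. It requires only samples at physical coupling values, and their number is asymptotically the smallest possible.

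The results refer to resonant tree-level matrix elements summed over helicities. The argument of Sec.~\ref{sec:tw} applies to every crossing, so a matrix element with a gluon attached to the heavy quark line requires 19 or 34 samples for $m_b=0$. The exact count for such processes with $m_b>0$ is not determined here. The lower bounds apply to weights assigned to whole samples, and do not restrict event-by-event reweighting of the line shape. A minimal set need not minimize the Monte Carlo variance, and additional samples may be useful for that purpose~\cite{Over}.

\appendix
\section{Span of the off-shell matrix elements}
\label{app:off}

Let $m_b=0$ in the $s$- or $t$-channel. We show that the polynomials $R(\Phi;\cdot)$ at two distinct values of $P^2>0$, both different from $m^2$, together span $HH$. It suffices to treat complex couplings, since the real case follows by restriction.

The couplings $f_{LV},f_{LT}$ multiply a left-handed top quark field, and $f_{RV},f_{RT}$ a right-handed one. Put $d_{ij}=0$ if $f_i$ and $f_j$ belong to the same pair, and $d_{ij}=1$ otherwise. In the term $f_i\bar f_j$ of the amplitude, the numerator $\slashed P+m$ contributes $\slashed P$ if $d_{ij}=0$ and $m$ if $d_{ij}=1$. At $P^2=\mu^2$ this term is therefore $\tau^{d_{ij}}$ times the on-shell term for a quark of mass $\mu$, where $\tau=m/\mu$.

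Define $u,v,V_0,V_1,\Sigma$ and $f_*$ using the mass $\mu$. In the variables $f_{LV},f_{RV},u,v$, each of the eight monomials of $H$ equals 1 at $f_*$. Suppose that a linear functional $\mathcal F$ on $HH$ annihilates every $R$ at $P^2=\mu^2$. Define a symmetric bilinear form on $H$ by
\[
\mathcal B(f_i\bar f_k,\ f_l\bar f_j)=\tau^{d_{ij}+d_{kl}}\,\mathcal F(f_i\bar f_kf_l\bar f_j).
\]
The rotation argument leading to Eq.~(\ref{span}) shows that $\mathcal B$ vanishes on $V_0\times V_0$ and on $V_1\times V_1$. Since $V_1$ is the kernel of evaluation at $f_*$, there is a linear functional $\psi$ with
\[
\mathcal B(h,h')=h(f_*)\psi(h')+\psi(h)h'(f_*).
\]
Taking $h=h'=\Sigma$ gives $\psi(\Sigma)=0$. Taking $h=\Sigma$ and $h'\in V_0$ then gives $\psi(V_0)=0$. Apply this to $\Sigma$ and to $|a|^2=|f_{LV}-u|^2$, with $g=f_{LV}\bar u$:
\[
\psi(|v|^2)=-\psi(|u|^2),\qquad \psi(g)+\psi(\bar g)=\psi(|f_{LV}|^2)+\psi(|u|^2).
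\]

The second equality says that $\mathcal B(g,\bar g)=\mathcal B(|f_{LV}|^2,|u|^2)$. By definition the two sides are $\mathcal F(|g|^2)$ and $\tau^2\mathcal F(|g|^2)$. As $\tau\ne1$, both vanish. It follows that $\psi(|f_{LV}|^2)=\psi(|v|^2)$.

The couplings $f_{LV}$ and $v$ have the same top quark chirality. Hence $\mathcal F(|f_{LV}|^2h)=\mathcal F(|v|^2h)$ for every $h\in H$, that is,
\[
\mathcal F(|f_{LV}|^2h)=\frac{\mu^2}{M^2}\,\mathcal F(|f_{LT}|^2h).
\]
If this holds for two values of $\mu$, then $\mathcal F(|f_{LV}|^2h)=0$ for all $h$. Consequently $\psi(h)=-\psi(|f_{LV}|^2)$ for every monomial $h$. The choice $h=|f_{LV}|^2$ gives $\psi=0$, and so $\mathcal F=0$. This proves the claim.

\section{Lower bound at finite width}

Fix $0<z_-<\Delta^2$ and put $z_+=\Delta^2$. By Appendix~\ref{app:off}, for each $z\in[z_-,z_+]$ there are $D$ points $\Phi_\alpha$ with $P^2=m^2\pm\sqrt z$ such that the matrix $\mathcal R_{\alpha j}=R(\Phi_\alpha;f^{(j)})\ge0$ is invertible. Rescaling the momenta continues this choice to neighbouring values of $z$. By compactness, the points can be chosen so that the row sums of $|\mathcal R^{-1}|\mathcal R$ are at most a constant $\Theta$ independent of $z$. Absolute values of matrices are taken entrywise.

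Take the alternation points $z'_i,G'_k$ for these intervals, and put $C_{ik}=1/(z'_i+G'_k)$ and $I=\operatorname{diag}((-1)^k)$. All minors of $C$ are positive by Cauchy's determinant formula, so $IC^{-1}I=|C^{-1}|$. Define
\[
\omega_k=\frac{\prod_{l=1}^n(G'_k+z_l)}{\prod_{i\ne k}|G'_k-G'_i|}>0 .
\]
The sum $\sum_k(-1)^k\omega_k\Omega_l(G'_k)$ vanishes, because up to sign it is the $n$th divided difference of a polynomial of degree $n-1$. By Eq.~(\ref{pf}) this means $(C-Z_nICI)I\omega=0$. Hence
\begin{equation}
|C^{-1}|\,C\,\omega=\omega/Z_n .
\label{perron}
\end{equation}

Now evaluate Eq.~(\ref{xs}) at the $D$ points chosen for each $z'_i$, and at the $D$ benchmarks rescaled to each $G'_k$. Up to positive row and column factors, which do not affect relative errors, the result is the square matrix
\[
\mathcal K_{(i\alpha),(kj)}=C_{ik}(\mathcal R_i)_{\alpha j},\qquad
(\mathcal K^{-1})_{(kj),(i\alpha)}=(C^{-1})_{ki}(\mathcal R_i^{-1})_{j\alpha},
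\]
of order $D(n+1)$.

A set of $N$ samples with relative error $\varepsilon$ gives a matrix $\mathcal K+\mathcal E$ of rank at most $N$, with $|\mathcal E|\le\varepsilon\mathcal K$. In the norm $\max_{k,j}|y_{kj}|/\omega_k$, Eq.~(\ref{perron}) implies
\[
\|\mathcal K^{-1}\mathcal E\|\le\varepsilon\Theta/Z_n .
\]
If $\varepsilon<\xi^n/(4\Theta)$, this norm is below 1. Then $\mathcal K+\mathcal E$ is invertible and $N\ge D(n+1)$.

Therefore $\liminf_{\varepsilon\to0}N(\varepsilon)/\ln(1/\varepsilon)\ge D/\ln(1/\xi)$, with $\xi$ computed for $[z_-,\Delta^2]$. By Eq.~(\ref{xi}), $\xi$ is continuous in $z_-$. Letting $z_-\to0$ completes the proof of Eq.~(\ref{limit}).

\begin{thebibliography}{99}
\bibitem{Kane} G.~L.~Kane, G.~A.~Ladinsky and C.-P.~Yuan, Phys. Rev. D 45 (1992) 124.
\bibitem{BBDP} E.~Boos, V.~Bunichev, L.~Dudko and M.~Perfilov, Int. J. Mod. Phys. A 32 (2017) 1750008, arXiv:1607.00505.
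\bibitem{CMS} CMS Collaboration, arXiv:1610.03545.
\bibitem{YR4} D.~de~Florian et al., \emph{Handbook of LHC Higgs Cross Sections: 4}, arXiv:1610.07922.
\bibitem{Brehmer} J.~Brehmer, K.~Cranmer, G.~Louppe and J.~Pavez, arXiv:1805.00020.
\bibitem{Morph} R.~Balasubramanian, C.~Burgard and W.~Verkerke, \emph{Effective Lagrangian Morphing}, arXiv:2202.13612.
\bibitem{Gainer} J.~S.~Gainer et al., \emph{Exploring Theory Space with Monte Carlo Reweighting}, arXiv:1404.7129.
\bibitem{WG} A.~Belvedere et al., \emph{LHC EFT WG Note: SMEFT predictions, event reweighting, and simulation}, arXiv:2406.14620.
\bibitem{ATLAS} ATLAS Collaboration, JHEP 07 (2026) 107, arXiv:2510.23372.
\bibitem{Assi} B.~Assi, A.~Martin and W.~Shepherd, arXiv:2607.02649.
\bibitem{JAAS} J.~A.~Aguilar-Saavedra, Nucl. Phys. B 804 (2008) 160, arXiv:0803.3810.
\bibitem{ABEM} J.~A.~Aguilar-Saavedra, J.~Boudreau, C.~Escobar and J.~Mueller, \emph{The fully differential top decay distribution}, arXiv:1702.03297.
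\bibitem{Moussa} J.~E.~Moussa, \emph{Minimax Separation of the Cauchy Kernel}, arXiv:1909.06911.
\bibitem{BB} E.~Boos and V.~Bunichev, arXiv:1910.00710.
\bibitem{BT} B.~Beckermann and A.~Townsend, SIAM J. Matrix Anal. Appl. 38 (2017) 1227.
\bibitem{Over} \emph{Signal Modelling with Overdetermined Morphing Technique}, arXiv:2512.12473.
\end{thebibliography}

\end{document}
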